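\documentclass[11pt,journal,twocolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defs}{Definition}
\DeclareMathOperator{\poly}{poly}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asynchronous Capacity per Unit Cost\\ under Mean Delay and Sparse Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message of $B$ bits arrives at a random time in a window of length $2^{\beta B}$. It must be decoded within $O(B)$ channel uses by a receiver that observes a fraction $\rho_B$ of the channel outputs. When the delay constraint only has to hold with high probability, every sampling rate $\rho_B=\omega(1/B)$ is known to give the same minimum energy per bit as full sampling. What is the minimum energy per bit when the constraint is on the \emph{mean} delay?

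We answer this question for all vanishing sampling rates and all discrete memoryless channels with positive transition probabilities. If idling is free, the answer is $(1+j\beta)/D^*+\beta/\Gamma^*$. Here $D^*$ and $\Gamma^*$ are the largest divergence and the largest Chernoff information per unit cost, and $j$ is the least integer such that $\rho_BB$ is at least of the order of the $j$-fold iterated logarithm of $B$. Sparse sampling therefore carries a penalty, which grows in equal steps and is unbounded within the range $\omega(1/B)$. We also find the tradeoff between energy and mean delay. Finally, we solve transient change detection under mean delay at every constant sampling rate, a problem left open by Chandar and Tchamkerten.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{receiver} that waits for a rare alarm can save energy by sleeping most of the time. The danger is that it sleeps through the alarm. Even if this happens seldom, the resulting wait can be so long that it dominates the average response time.

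The model of \cite{CTT} describes such bursty communication. A message of $B$ bits reaches the transmitter at a time $\nu$ that is uniform over a window of length $A=2^{\beta B}$. Each channel input has a cost, and the receiver sees noise whenever the transmitter is idle. Tchamkerten, Chandar, and Caire \cite{TCC} allowed the receiver to observe only a fraction $\rho$ of the outputs. They showed that, with adaptive sampling, neither the capacity per unit cost nor the delay depends on $\rho>0$. Chandar and Tchamkerten \cite{CT} extended this to all rates $\rho_B=\omega(1/B)$, and showed that rates $o(1/B)$ are too small.

These results concern the \emph{typical} delay, a bound that holds with probability tending to one. Under this criterion a missed codeword is just another rare error. The original formulation of the problem \cite{TCW09,TCW13} uses the \emph{mean} delay, to which a miss contributes a wait of order $A$. The mean delay problem has proved much harder. Its capacity is listed as open in \cite{TCC}. Under a sampling constraint, even the version with a single message is posed as open in \cite[Section III]{CT}.

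This paper gives the capacity per unit cost under mean delay when sampling is sparse. With a free idle symbol, the minimum cost per bit is
\begin{equation}\label{intro}
\frac{1+j\beta}{D^*}+\frac{\beta}{\Gamma^*},
\end{equation}
where $D^*$ and $\Gamma^*$ are single-letter channel constants. The integer $j$ equals $1$ if $\rho_B$ vanishes but is at least of order $(\log B)/B$. It equals $2$ below this range and down to $(\log\log B)/B$, it equals $3$ from there down to $(\log\log\log B)/B$, and so on. Under typical delay the cost is $(1+\beta)/D^*$ in all these ranges.

Thus the conclusion that sparse sampling is free does not survive the passage to mean delay. Every step in \eqref{intro} costs strictly more than full sampling, and there are rates $\omega(1/B)$ at which the capacity per unit cost is zero. For the single-message problem of \cite{CT} we go beyond the sparse regime and obtain the solution at every constant $\rho$. The capacity at positive rate and constant $\rho$, which includes the full sampling problem of \cite{TCW13}, is not determined here.

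We now review related work. The best published bounds on capacity under mean delay are those of \cite{TCW13}. They assume full sampling and meet for special channels, such as those with an infinite synchronization threshold. That paper brings out the role of Chernoff exponents and uses a change of measure to show that the mean delay of a bad code is exponential. Our converse builds on this idea. It adds a way to charge the change of measure only for sampled outputs, and applies it at a sequence of time scales. The tradeoff between false alarms and misses in a slotted model is studied in \cite{Wang,WM}. Finite length results under typical delay are in \cite{Pol,LT}.

Our receivers use the sparse and dense modes of \cite{TCC}. Sequential tests separated by sleep periods appear in quickest detection \cite{BV}, and strobed wake-up signals are standard in duty-cycled radios \cite{XMAC}. The detector of \cite{CT} has phases whose lengths grow as iterated exponentials. There they serve to dismiss noise cheaply. Here a similar sequence is forced on the \emph{transmitter}, and each of its terms costs energy.

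Section~\ref{model} describes the model, Section~\ref{results} states the results, and Section~\ref{analysis} proves them.

\section{Model and Performance Criterion}\label{model}

The model is that of \cite{TCC,CT}, with a different measure of delay. The channel is memoryless, with finite input alphabet $\cX\cup\{\star\}$ and finite output alphabet $\cY$. Input $x$ produces an output with distribution $Q_x$, and $Q_\star$ is the noise distribution. The costs satisfy $k(\star)=0$ and $0<k(x)<\infty$ for $x\neq\star$. Codewords use symbols from $\cX$. Unless stated otherwise $\star\in\cX$, so that the transmitter may idle within a codeword.

\noindent\emph{Assumption:} some $Q_x$ differs from $Q_\star$, and
\begin{equation}\label{assume}
\bar d:=\max_x D(Q_\star\|Q_x)<\infty .
\end{equation}
Condition \eqref{assume} says that no input rules out an output that noise can produce. It holds whenever all transition probabilities are positive.

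There are $M=2^B$ messages, and message $m$ has a codeword $c(m)$ of length $n$. No restriction is placed on $n$, and we set $c_i(m)=\star$ for $i>n$. The message arrives at a time $\nu$ that is uniform over $\{1,\ldots,A\}$, where $A=\lceil2^{\beta B}\rceil$ and $\beta>0$. Transmission starts at a time $\sigma=\sigma(\nu,m)$ with $\nu\le\sigma\le A$. Given $\nu$ and $m$ the outputs are independent. The output at time $\sigma+i-1$ has distribution $Q_{c_i(m)}$, and the outputs before $\sigma$ have distribution $Q_\star$.

At each time the receiver decides whether to sample the output, and then whether to stop. These decisions depend only on the samples already taken and on private randomness. It stops at a time $\tau\le A+n-1$ and declares a message $\phi$.\footnote{In \cite{TCC} the receiver must stop at a sampling time. This takes one more sample and changes none of the results.} Let $N_t$ be the number of samples taken up to time $t$. We write $\pr_m$ for probability given message $m$, and $\pr_\star$ for probability when all outputs are noise.

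\begin{defs}[Cost and mean delay]
The cost and the mean delay of a code are
\[
K=\max_m\sum_{i}k(c_i(m)),\qquad \Delta=\max_m\ex_m(\tau-\nu)^+ .
\]
\end{defs}

\begin{defs}[Capacity per unit cost under mean delay]\label{def:cap}
Fix $\beta>0$ and sampling rates $\rho_B\in(0,1]$. A cost per bit $E$ is achievable at mean delay $\delta>0$ if there are codes such that, as $B\to\infty$,
\begin{enumerate}
\item $\max_m\pr_m(\phi\ne m)\to0$;
\item $\min_m\pr_m(N_\tau\le\rho_B\tau)\to1$;
\item $\limsup K/B\le E$;
\item $\limsup\Delta/B\le\delta$.
\end{enumerate}
Let $\bm E(\delta)$ be the infimum of such $E$, with $\inf\emptyset=\infty$. The capacity per unit cost under mean delay is
\[
\bar{\bm C}(\beta,\{\rho_B\})=1\big/\inf_\delta \bm E(\delta).
\]
\end{defs}

The Chernoff information between two distributions is
\[
\Gamma(P_1,P_0)=\min_V\max\{D(V\|P_1),D(V\|P_0)\}.
\]
The channel enters our capacity formula through
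\[
D^*=\max_{x\ne\star}\frac{D(Q_x\|Q_\star)}{k(x)},\qquad
\Gamma^*=\max_{x\ne\star}\frac{\Gamma(Q_x,Q_\star)}{k(x)} .
\]
Let $x_D$ and $x_\Gamma$ attain these maxima. We have $0<\Gamma^*<\infty$. We allow $D^*=\infty$, in which case $1/D^*=0$. By \cite{Ver}, $D^*$ is the synchronous capacity per unit cost. For comparison we recall what is known under typical delay.

\begin{thm}[{\cite[Theorem 2]{CTT}, \cite{TCC,CT}}]\label{old}
Replace condition 4) by the requirement that $\tau-\nu=O(B)$ with probability tending to one. Then the capacity per unit cost is $D^*/(1+\beta)$ whenever $\rho_B=\omega(1/B)$.
\end{thm}

Logarithms are to base $2$. We put $L_0=B$ and $L_{i+1}=\log L_i$. The type of a string is denoted by $\hat P$, and $\poly(B)$ stands for a factor that grows at most polynomially.

\section{Results}\label{results}

Define the \emph{order} of the sampling rates $\{\rho_B\}$ as
\[
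j=\min\Big\{i\ge0:\ \liminf_{B\to\infty}\frac{\rho_BB}{L_i}>0\Big\},
\]
with $j=\infty$ if there is no such $i$. Order $0$ means that $\rho_B$ stays bounded away from zero. Every vanishing sequence has order at least $1$.

\begin{thm}[Capacity per unit cost]\label{main}
If the order satisfies $1\le j<\infty$, then
\begin{equation}\label{formula}
\bar{\bm C}(\beta,\{\rho_B\})=\left[\frac{1+j\beta}{D^*}+\frac{\beta}{\Gamma^*}\right]^{-1}.
\end{equation}
If $j=\infty$ and $D^*<\infty$, the capacity is zero. If $j=0$, it is at least the right side of \eqref{formula}.

If instead $\star\notin\cX$, the capacity is zero for every $j\ge1$.
\end{thm}

When $D^*<\infty$, a vanishing sampling rate therefore costs at least $j\beta/D^*$ more per bit than full sampling. A sequence such as $\rho_B=(\log^*B)/B$, where $\log^*B$ is the least $i$ with $L_i\le1$, is covered by Theorem~\ref{old} and yet has zero capacity under mean delay.

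As an example, take the binary symmetric channel with crossover probability $0.1$, $\star=0$, $k(1)=1$, and $\beta=1$. The cost per bit under typical delay is $0.79$. Under mean delay it is at most $1.76$ for constant $\rho$. It equals $2.15$ at order $1$ and $2.54$ at order $2$, to two decimals.

The next result gives the cost at a prescribed mean delay. For an input $X$ with output $Y$, and with $Y_\star\sim Q_\star$, define
\begin{align}
\kappa(\delta)=\inf\big\{&\delta\,\ex k(X):\ \delta I(X;Y)>1,\notag\\
&\ \delta\,[I(X;Y)+D(Y\|Y_\star)]>1+\beta\big\},\label{kappa}
\end{align}
and let $\delta_0=\inf\{\delta:\kappa(\delta)<\infty\}$.

\begin{thm}[Cost and mean delay]\label{tradeoff}
Suppose that $\{\rho_B\}$ has order $1\le j<\infty$ and that $\rho_BB/L_j\to\infty$. Then $\bm E(\delta)=\infty$ for $\delta<\delta_0$, and for $\delta>\delta_0$
\begin{equation}\label{Edelta}
\bm E(\delta)=\kappa(\delta)+\frac{(j-1)\beta}{D^*}+\frac{\beta}{\Gamma^*}.
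\end{equation}
\end{thm}

Equivalently, \eqref{Edelta} determines the largest rate $B/\Delta$, in the sense of \cite{TCW09,TCW13}, at a given cost per bit.

Why do the three terms add? The first is the cost of a data block that is normally decoded in time $\delta B$. While asleep, the receiver takes only $O(\rho_BB)$ samples of this block. With probability at least $2^{-O(\rho_BB)}$ these samples look like noise and the block goes unnoticed. This is far more likely than $1/A$. The rest of the codeword must then stop the receiver on its own, with false alarm and miss probabilities both of order $1/A$. It need not carry the message, since an error is affordable in so rare an event. This tail costs $\beta/\Gamma^*$ per bit.

The tail has to be spread over the times at which a sleeping receiver listens, so it lasts about $B/\rho_B$. If $\rho_BB=o(\log B)$, the data block is missed too often for such a wait. The transmitter must then insert an earlier signal that can stop the receiver, at cost $\beta/D^*$ per bit. This signal can be missed as well, and the argument repeats on a time scale that is exponentially longer. After $j-1$ insertions the tail is reached rarely enough.

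\begin{rem}
The penalty is already present at small constant rates. Fix $\delta>\delta_0$ and let $\rho_B=\rho$. Then $\bm E(\delta)\to\kappa(\delta)+\beta/\Gamma^*$ as $\rho\to0$. Indeed, the codes for $\rho_B=B^{-1/2}$ give the upper bound. The converse below holds along any subsequence of values of $B$, so a diagonal argument gives the lower bound.
\end{rem}

We turn to the transient change problem of \cite{CT}. Let $P_0\ne P_1$ have the same finite support. The observations have distribution $P_1$ at times $\nu,\ldots,\nu+n-1$ and $P_0$ at all other times, where $\nu$ is uniform over $\{1,\ldots,A\}$ and $A=\lceil2^{\alpha n}\rceil$. A sequence of detectors is \emph{admissible} at rate $\rho$ if $\pr(\tau<\nu)\to0$ and $\pr(N_\tau\le\rho\tau)\to1$. Put
\begin{align*}
\Gamma_\lambda&=-\log\sum_yP_1(y)^\lambda P_0(y)^{1-\lambda},\\
\alpha^*(\rho)&=\max_{0\le\lambda\le1}\min\{\lambda\rho D(P_0\|P_1),\ \Gamma_\lambda\}.
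\end{align*}

\begin{thm}[Transient change detection]\label{detect}
Let $0<\rho\le1$. If $0<\alpha<\alpha^*(\rho)$, the smallest mean delay of admissible detectors is
\[
\ex(\tau-\nu)^+=(1+o(1))\,\frac{\alpha n}{D(P_1\|P_0)}.
\]
If $\alpha>\alpha^*(\rho)$, every admissible sequence has mean delay $2^{\Omega(n)}$.
\end{thm}

Under typical delay the threshold is $D(P_1\|P_0)$ whatever the value of $\rho$ \cite{CT}. Under mean delay there is a critical rate. The function $\Gamma_\lambda$ is strictly concave, vanishes at $0$ with slope $D(P_0\|P_1)$, and attains its maximum $\Gamma(P_1,P_0)$ at some $\lambda^*$. Hence
\[
\rho_c=\frac{\Gamma(P_1,P_0)}{\lambda^*D(P_0\|P_1)}<1 .
\]
For $\rho\ge\rho_c$ the threshold is $\Gamma(P_1,P_0)$, as under full sampling. For $\rho<\rho_c$ it is strictly smaller, and it behaves like $\rho D(P_0\|P_1)$ as $\rho\to0$.

\section{Analysis}\label{analysis}

We use two standard facts. The first is in \cite[Chapter 2]{CK}, and the second follows by summing over outcomes.

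\begin{fact}\label{types}
Strings of length $l$ have $\poly(l)$ types. An i.i.d.\ $P$ string of length $l$ has type $V$ with probability at most $2^{-lD(V\|P)}$.
\end{fact}

\begin{fact}\label{lr}
Let $P,P'$ be distributions, $\gamma>0$, and $\mathcal F=\{z:P(z)>\gamma P'(z)\}$. Then $P'(\mathcal F)\le1/\gamma$, and $P(\cE)\le\gamma P'(\cE)+P(\mathcal F)$ for every event $\cE$.
\end{fact}

We also need some properties of $\kappa$. Identify the pair $(\delta,X)$ with the measure $\mu=\delta P_X$, and write $k(\mu)=\delta\,\ex k(X)$, $J(\mu)=\delta I(X;Y)$, and
\[
F(\mu)=\delta[I(X;Y)+D(Y\|Y_\star)]=\sum_x\mu(x)D(Q_x\|Q_\star).
\]
The function $J$ is concave and positively homogeneous, and $k$ and $F$ are linear. Adding mass on $\star$ is free and decreases neither $J$ nor $F$. Hence $\kappa$ is convex and non-increasing, and it is continuous on $(\delta_0,\infty)$.

Since $F\le D^*k$ when $D^*<\infty$, we have $\kappa\ge(1+\beta)/D^*$. Now let $\mu$ put a fixed mass $u$ on $x_D$ and the rest on $\star$. As $\delta\to\infty$ we have $P_Y\to Q_\star$, and $J(\mu)\ge uD(Q_{x_D}\|P_Y)$, so $\liminf J(\mu)\ge F(\mu)$. It follows that
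\begin{equation}\label{limit}
\lim_{\delta\to\infty}\kappa(\delta)=(1+\beta)/D^*.
\end{equation}
This argument also applies with $\beta=0$.

\begin{IEEEproof}[Achievability of Theorems~\ref{main} and~\ref{tradeoff}]

\noindent\emph{Case $1\le j<\infty$:} A code that meets a sampling constraint meets all weaker ones. We may therefore replace $\rho_B$ by $\rho=\min\{\rho_B,B^{-1/2}\}$. Then $L_j/\rho=O(B)$, and $L_j/\rho=o(B)$ under the hypothesis of Theorem~\ref{tradeoff}. Fix $\delta$ and $X$ that satisfy the constraints in \eqref{kappa}. Fix $\eps>0$ so small that $\delta I(X;Y)>1+\eps$ and $\delta[I(X;Y)+D(Y\|Y_\star)]>1+\beta+\eps$.

\emph{Probes.} Choose a symbol $x_0$ with $Q_{x_0}\ne Q_\star$, and a function $g$ on $\cY$ whose mean is negative under $Q_\star$ and positive under $Q_{x_0}$. Let $\ell=\lceil\log^2B\rceil$. A \emph{probe} samples consecutive outputs until the running sum of $g$ is no longer positive, or until $\ell$ samples have been taken. It \emph{succeeds} if all $\ell$ running sums are positive.

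Under noise, the Chernoff bound shows that a probe takes at most $a$ samples on average and succeeds with probability $2^{-\Omega(\ell)}$, where $a\ge1$ is a constant. A random walk with positive drift stays positive forever with positive probability. So under input $x_0$ a probe fails with probability at most $q$, for a constant $q\in(0,1)$.

Let $T=\lceil3a/\rho\rceil$, so that $\ell<T=o(B)$ for large $B$. The \emph{grid} consists of the times congruent to $A$ modulo $T$. The receiver starts a probe at every grid time. After each successful probe it samples the next $n$ outputs. The transmitter takes $\sigma$ to be the first grid time not before $\nu$.

\emph{Codewords.} The codeword of message $m$ is the concatenation
\[
\mathsf W_1\,\mathsf U(m)\ \ \mathsf W_2\,\mathsf S\ \ \mathsf W_3\,\mathsf S\ \cdots\ \mathsf W_j\,\mathsf S\ \ \mathsf Z ,
\]
with each block padded by $\star$ to a multiple of $T$.
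\begin{itemize}
\item $\mathsf W_i$ has $r_i=\lceil3L_{j+1-i}/\log(1/q)\rceil$ periods of length $T$. Each consists of $\ell$ copies of $x_0$ followed by $\star$'s. All probes in $\mathsf W_i$ fail with probability at most
\begin{equation}\label{fail}
q^{r_i}\le L_{j-i}^{-3}.
\end{equation}
\item $\mathsf U(m)$ is a data word of length $n_1=\lceil\delta B\rceil$, chosen below.
\item $\mathsf S$ consists of $n_2=\lceil(\beta+2\eps)B/D(Q_{x_D}\|Q_\star)\rceil$ copies of $x_D$. If $D^*=\infty$, take $n_2=\lceil\eps B\rceil$.
\item $\mathsf Z$ has $n_3=\lceil(\beta+\eps)B/\Gamma(Q_{x_\Gamma},Q_\star)\rceil$ periods of length $T$. Each consists of one $x_\Gamma$ followed by $\star$'s.
\end{itemize}
Thus $n=O(B^2)$. Put $n_0=r_1T+n_1$, and note that
\begin{equation}\label{n0}
n_0=\delta B+O(L_j/\rho)=O(B).
\end{equation}

\emph{Decoder.} At each time the receiver applies the following tests, provided it has sampled the outputs involved. Distributions applied to strings are product distributions.
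\begin{itemize}
\item[(U)] Let $y$ be the last $n_1$ outputs. If some $m'$ satisfies
\begin{align}
Q(y|\mathsf U(m'))&>2^{(1+\eps)B}P_Y(y),\label{U1}\\
Q(y|\mathsf U(m'))&>2^{(1+\beta+\eps)B}Q_\star(y),\label{U2}
\end{align}
stop and declare such an $m'$.
\item[(S)] Let $y$ be the last $n_2$ outputs. Raise an alarm if $Q_{x_D}(y)>2^{(\beta+\eps)B}Q_\star(y)$.
\item[(Z)] Let $\hat P$ be the type of the outputs at the last $n_3$ grid times. Raise an alarm if $D(\hat P\|Q_\star)\ge\Gamma(Q_{x_\Gamma},Q_\star)$.
\end{itemize}
The receiver stops $n_0$ steps after the first alarm and declares an arbitrary message, unless (U) has stopped it earlier. In any case it stops by time $A+n-1$. Test (Z) is always available, because every grid output is sampled.

Draw $2M$ data words i.i.d.\ according to $P_X$, and consider three events for the sent word:
\begin{itemize}
\item[(a)] it violates \eqref{U1} or \eqref{U2} on its own outputs;
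\item[(b)] another word satisfies \eqref{U1} on a window that ends in $[\sigma,\sigma+n_0)$;
\item[(c)] its cost exceeds $(\delta\,\ex k(X)+\eps)B$.
\end{itemize}
Events (a) and (c) have probability $2^{-\Omega(B)}$ by the Chernoff bound. The other words are independent of the outputs, and $Q(y|\mathsf U)$ has mean $P_Y(y)$. By Markov's inequality, (b) has probability at most $2n_02^{-\eps B}$. Fix a codebook that is no worse than average for the sum of the three probabilities, and keep its better half. Each of the remaining $M$ words then meets the cost bound, and has probability $2^{-\Omega(B)}$ for (a) and (b).

\emph{Error probability.} By Facts~\ref{types} and~\ref{lr}, noise triggers one of the three tests at a given time with probability at most $\poly(B)2^{-(\beta+\eps)B}$. So with probability tending to one, no test is triggered before $\sigma$. Suppose moreover that a probe in $\mathsf W_1$ succeeds and that neither (a) nor (b) occurs. Then (U) declares the correct message before time $\sigma+n_0$, and no alarm can stop the receiver before that time. By \eqref{fail}, the error probability vanishes.

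\emph{Mean delay.} Each block $\mathsf S$ produces outputs that pass (S), except with probability $2^{-\Omega(B)}$. If the outputs of $\mathsf Z$ do not pass (Z), then their type satisfies $D(\hat P\|Q_{x_\Gamma})\ge\Gamma(Q_{x_\Gamma},Q_\star)$, by the definition of $\Gamma$. This has probability at most $\poly(B)2^{-(\beta+\eps)B}$.

Suppose that (a) does not occur and that all blocks $\mathsf S$ pass. Let $\mathsf W_i$ be the first wake-up block that contains a successful probe. If $i=1$ then $\tau-\sigma\le n_0$. If $i\ge2$ then all probes in $\mathsf W_{i-1}$ have failed, and $\tau-\sigma=O(B+r_iT)=O(BL_{j+1-i})$. Whatever else happens, $\tau-\sigma\le n+n_0$ if $\mathsf Z$ passes. Using \eqref{fail},
\begin{align*}
\ex_m(\tau-\sigma)^+\le{}&n_0+\sum_{i=2}^jL_{j+1-i}^{-3}\,O(BL_{j+1-i})\\
&+\big(B^{-3}+2^{-\Omega(B)}\big)(n+n_0)\\
&+\poly(B)2^{-(\beta+\eps)B}(A+n).
\end{align*}
Since $\sigma-\nu<T$, this gives $\Delta\le n_0+o(B)$.

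\emph{Sampling rate.} We may assume $\nu\ge\sqrt A$. The probes before $\sigma$ have i.i.d.\ lengths, bounded by $\ell$ and of mean at most $a$. By Chebyshev's inequality they use at most $2a\sigma/T\le2\rho\sigma/3$ samples, with probability tending to one. The expected number of samples caused by their successes is at most $(\sigma/T+1)\,n\,2^{-\Omega(\ell)}=o(\rho\sigma)$. Finally, $\sigma\le\tau<\sigma+n_0$ with probability tending to one. Hence condition 2) of Definition~\ref{def:cap} holds.

\emph{Cost.} The blocks $\mathsf W_i$ cost $O(\log^3B)$ in total, so
\[
\limsup\frac KB\le\delta\,\ex k(X)+\frac{(j-1)\beta}{D^*}+\frac\beta{\Gamma^*}+O(\eps).
\]
In the setting of Theorem~\ref{tradeoff}, \eqref{n0} gives $\Delta\le\delta B+o(B)$, and the upper bound in \eqref{Edelta} follows. In general $\Delta=O(B)$, and the achievability of \eqref{formula} follows from \eqref{limit}.

\noindent\emph{Case $j=0$:} Take a constant period $T>1/\liminf\rho_B$, and transmit and sample on the grid only. Send $n_3$ copies of $x_\Gamma$, followed by a data word of length $n_1$ with $\delta I(X;Y)>1+\eps$. By \eqref{limit} with $\beta=0$, the data word can have cost $(1/D^*+O(\eps))B$.

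After the first alarm of (Z), the receiver takes $n_3+n_1$ more samples and stops. It declares a message that satisfies \eqref{U1} on some $n_1$ consecutive samples among these, if there is one. The estimates above show that the error probability vanishes and that $\Delta=O(B)$. The cost per bit is at most $1/D^*+\beta/\Gamma^*+O(\eps)$.
\end{IEEEproof}

The converses rest on two lemmas. In both we consider a sequence of codes, and a message $m$ for each code, such that
\begin{equation}\label{hyp}
\begin{gathered}
\pr_m(\tau<\nu)\to0,\qquad\Delta=o(A),\\
\pr_m(N_\tau\le\rho_B\tau)\to1 .
\end{gathered}
\end{equation}
The first condition follows from a vanishing error probability. Indeed, on $\{\tau<\nu\}$ the receiver has seen only noise, so its decision has the same law under all messages and is wrong for at least one of any two. Hence $\pr_m(\tau<\nu)$ is at most twice the maximum error probability.

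\begin{lem}\label{noise}
Under \eqref{hyp} there are integers $N^*\le(1+o(1))\rho_BA/2$ such that the event
\[
\Omega_0=\{\tau>A/2,\ N_{A/2}\le N^*\}
\]
satisfies $\pr_\star(\Omega_0)\to1$.
\end{lem}

\begin{IEEEproof}
Fix a small $\eta>0$ and condition on $A/2<\nu\le(1/2+\eta)A$. This event has probability $\eta+o(1)$. By \eqref{hyp} and Markov's inequality, with conditional probability tending to one we have $\nu\le\tau\le\nu+\eta A$ and $N_\tau\le\rho_B\tau$. These imply $\tau>A/2$ and $N_{A/2}\le\rho_B(1/2+2\eta)A$. The last two conditions involve only the outputs up to time $A/2$, which are noise. Now let $\eta$ tend to zero slowly.
\end{IEEEproof}

The second lemma bounds the probability that the first $s$ symbols of the codeword look like noise, and that the symbols up to position $t$ offer too little evidence to stop the receiver.

\begin{lem}\label{hide}
Assume \eqref{hyp}, and suppose that $c=c(m)$ has $O(B)$ symbols other than $\star$. Fix $\eps,\eta>0$. Fix distributions $V_x$ with $V_\star=Q_\star$ such that $D(V_x\|Q_\star)$ and $D(V_x\|Q_x)$ are finite. Let $\cG$ be a set of $\Omega(A)$ arrival times, each at most $(1/2-\eta)A$, on which $\sigma(\nu,m)\le\nu+w$ for some $w=O(B)$. If $0\le s<t\le\infty$ and
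\begin{equation}\label{weak}
\sum_{s<i\le t}D(V_{c_i}\|Q_\star)\le(\beta-\eps)B,
\end{equation}
then
\[
\Delta\ge\frac{|\cG|}{A}\min\{t,\eta A\}\,2^{-(1+o(1))(H+1)},
\]
where
\[
H=\bar d\,\rho_B(s+w)\frac{A}{2|\cG|}+\sum_{s<i\le t}D(V_{c_i}\|Q_{c_i}).
\]
\end{lem}

\begin{IEEEproof}
Write $\sigma_\nu=\sigma(\nu,m)$. Let $R_\nu$ be the product distribution under which the output at time $\sigma_\nu+i-1$ has law $V_{c_i}$ for $s<i\le t$, and all other outputs have law $Q_\star$. Let $R$ be the joint law in which $\nu$ is uniform over $\cG$ and the outputs follow $R_\nu$.

We first show that the outputs under $R$ are close to pure noise. Let $\cI=\{i\in(s,t]:c_i\ne\star\}$, so that $|\cI|=O(B)$. Let $\Lambda_\nu$ be the likelihood ratio of $R_\nu$ to $\pr_\star$, and put
\[
\Lambda'_\nu=\Lambda_\nu\,\mathbf 1\{\Lambda_\nu\le2^{(\beta-\eps/2)B}\}.
\]
Under $R_\nu$, $\log\Lambda_\nu$ has variance $O(B)$, and its mean is the sum in \eqref{weak}. By Chebyshev's inequality, $\ex_\star\Lambda'_\nu=1-o(1)$ uniformly in $\nu$.

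Under $\pr_\star$, the variables $\Lambda'_\nu$ and $\Lambda'_{\nu'}$ are independent unless $\sigma_\nu-\sigma_{\nu'}$ is a difference of two elements of $\cI$. Each start time corresponds to at most $w+1$ elements of $\cG$. So for a given $\nu$ there are at most $(w+1)|\cI|^2$ exceptional $\nu'$, and for each of them the covariance is at most $2^{(\beta-\eps/2)B}$. Therefore
\[
\mathrm{Var}_\star\Big(\frac1{|\cG|}\sum_{\nu\in\cG}\Lambda'_\nu\Big)\le\frac{\poly(B)\,2^{(\beta-\eps/2)B}}{|\cG|}\to0 .
\]
Since $\Lambda_\nu-\Lambda'_\nu$ is nonnegative with mean $o(1)$, the average of the $\Lambda_\nu$ tends to $1$ in $L^1(\pr_\star)$. Thus the total variation distance between $\pr_\star$ and the output law under $R$ vanishes. Lemma~\ref{noise} now gives $R(\Omega_0)\to1$.

Next we compare $R$ with $P=\pr_m(\cdot\,|\,\nu\in\cG)$, using only what the receiver sees. Let $h_\nu=\min\{\sigma_\nu+t-1,A/2\}$. The \emph{record} consists of $\nu$, the private randomness of the receiver, and its samples up to time $h_\nu$, truncated to the first $N^*$. The event
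\[
\cE=\{\tau>h_\nu,\ N_{h_\nu}\le N^*\}
\]
is determined by the record. It contains $\Omega_0$, so $R(\cE)\to1$.

Whether an output is recorded is decided before that output is seen. By the chain rule, the divergence from the law of the record under $R$ to its law under $P$ equals
\[
\frac1{|\cG|}\sum_{\nu\in\cG}\sum_uR_\nu(u\text{ is recorded})\,D(R_{\nu,u}\|P_{\nu,u}),
\]
where $R_{\nu,u}$ and $P_{\nu,u}$ are the two laws of the output at time $u$. Only the times $u=\sigma_\nu+i-1$ with $1\le i\le t$ contribute. Those with $i>s$ contribute at most the sum in the definition of $H$.

For $i\le s$, the outputs before $u$ are noise under $R_\nu$. So the term for $(\nu,u)$ is at most $\bar d\,p_u$, where $p_u$ is the $\pr_\star$-probability that $u$ is among the first $N^*$ sampling times. We have $\sum_up_u\le N^*$, and a given $u$ lies in $[\sigma_\nu,\sigma_\nu+s)$ for at most $s+w$ values of $\nu\in\cG$. These terms therefore contribute at most $\bar d(s+w)N^*/|\cG|$. The whole divergence is at most $(1+o(1))H$.

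By data processing, the divergence is at least $R(\cE)\log(1/P(\cE))-1$. Hence $P(\cE)\ge2^{-(1+o(1))(H+1)}$. On $\cE$ we have $\tau-\nu\ge\min\{t,\eta A\}$, and the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Converse of Theorems~\ref{main} and~\ref{tradeoff}]
Let $j\ge1$ be an integer with $\liminf\rho_BB/L_{j-1}=0$. We work along a subsequence on which $\rho_BB=o(L_{j-1})$. Raising $\rho_B$ if necessary, we may assume $\rho_B\ge1/B$.

Consider codes that satisfy conditions 1) and 2) of Definition~\ref{def:cap}, with $K=O(B)$ and $\Delta\le\delta B$. The last inequality can be arranged by increasing $\delta$ by an arbitrarily small amount. Then \eqref{hyp} holds for all messages, and every codeword has $O(B)$ symbols other than $\star$. We bound the cost of disjoint parts of a single codeword.

\emph{The data part.} Fix $0<\eta<1/4$ and let $n_1=\lceil(1+\eta)\delta B\rceil$. Let
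\[
\Phi_{m,\nu}=\{\nu\le\tau<\nu+n_1,\ \phi=m\}.
\]
By Markov's inequality, $\pr_m(\tau-\nu<n_1)\ge\eta/(1+\eta)$. So $\pr_m(\Phi_{m,\nu})\ge\eta/2$ for all $m$, once $B$ is large.

By Fact~\ref{types} there is a set $\mathcal M$ of at least $2^B/\poly(B)$ messages whose first $n_1$ symbols have a common type $P_X$. Let $\mu=(n_1/B)P_X$. The event $\Phi_{m,\nu}$ involves only outputs before time $\nu+n_1$. Its probability is therefore unchanged if we cut the codeword to its first $n_1$ symbols and start it at time $\nu+\min\{\sigma-\nu,n_1\}$. We do so in the next two paragraphs.

First compare with pure noise, assuming $F(\mu)<\infty$. The log-likelihood ratio has mean $BF(\mu)$ and variance $O(B)$. Also $\sum_{m,\nu}\pr_\star(\Phi_{m,\nu})\le n_1$. Apply Fact~\ref{lr} and average over $\nu$ and $m\in\mathcal M$. This gives
\begin{equation}\label{Fbound}
\frac\eta2\le\frac{n_1\,2^{B(F(\mu)+\eta/2)}}{|\mathcal M|A}+o(1).
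\end{equation}
Hence $F(\mu)>(1+\beta)(1-\eta)$ for large $B$. This also holds if $F(\mu)=\infty$.

Next compare with the law in which the $n_1$ outputs of the codeword are replaced by i.i.d.\ $P_Y$ symbols. The log-likelihood ratio has mean $BJ(\mu)$ and variance $O(B\log^2B)$. For a given $\nu$, the comparison law depends on $m$ only through the start time, which takes at most $n_1+1$ values. So the comparison probabilities of $\{\phi=m\}$ sum over $m$ to at most $n_1+1$. By Fact~\ref{lr},
\[
\frac\eta2\le\frac{(n_1+1)\,2^{B(J(\mu)+\eta/2)}}{|\mathcal M|}+o(1),
\]
and hence $J(\mu)>1-\eta$ for large $B$.

Thus $\mu/(1-\eta)$ satisfies the constraints in \eqref{kappa}. This proves that $\bm E(\delta)=\infty$ for $\delta<\delta_0$. Fix $m\in\mathcal M$ and let $c=c(m)$. Then
\begin{equation}\label{part1}
\sum_{i\le n_1}k(c_i)\ge(1-\eta)\,\kappa\Big(\frac{1+2\eta}{1-\eta}\,\delta\Big)B .
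\end{equation}

\emph{The time scales.} Let $w=\lceil16\delta B\rceil\ge n_1$ and
\[
\cG=\{\nu\le A/4:\ \sigma(\nu,m)\le\nu+w\}.
\]
If $\nu\le A/4$ is not in $\cG$, the receiver sees only noise up to time $\nu+w\le A/2$. By Lemma~\ref{noise}, the conditional mean delay is then at least $3w/4$. Since $\Delta\le\delta B$, there are at most $A/12$ such times. Hence $|\cG|\ge A/8$. For $s\ge w$ and large $B$, Lemma~\ref{hide} shows that \eqref{weak} implies
\begin{equation}\label{key}
\begin{gathered}
\Delta\ge\tfrac18\min\{t,A/4\}\,2^{-(1+o(1))(H'+1)},\\
H'=8\bar d\rho_Bs+\sum_{s<i\le t}D(V_{c_i}\|Q_{c_i}).
\end{gathered}
\end{equation}

Define an increasing sequence by
\[
t_1=w,\qquad t_{i+1}=\big\lceil4w\,2^{16\bar d\rho_Bt_i}\big\rceil .
\]
We claim that
\begin{equation}\label{tower}
\rho_Bt_i=o(L_{j-i}),\qquad1\le i\le j .
\end{equation}
For $i=1$ this is our hypothesis on $\rho_B$. If it holds for some $i<j$, then
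\[
\rho_Bt_{i+1}=O(\rho_BB)\,2^{o(L_{j-i})}=2^{o(L_{j-i})}=o(L_{j-i-1}),
\]
because $\rho_BB=o(L_{j-1})=o(L_{j-i})$ and $2^{L_{j-i}}=L_{j-i-1}$. In particular $\rho_Bt_j=o(B)$, and so $t_j=o(B^2)$.

\emph{The middle parts.} Fix $\eps>0$ and $1\le i<j$. We claim that for large $B$
\begin{equation}\label{part2}
\sum_{t_i<l\le t_{i+1}}k(c_l)\ge\frac{(\beta-\eps)B}{D^*}.
\end{equation}
This is trivial if $D^*=\infty$. Otherwise, suppose that it fails. Then \eqref{weak} holds with $s=t_i$, $t=t_{i+1}$, and $V_x=Q_x$. The sum in $H'$ is zero. Bounding $1+o(1)$ by $2$ in \eqref{key}, we get
\[
\Delta\ge\frac{t_{i+1}}{32}\,2^{-16\bar d\rho_Bt_i}\ge\frac w8>\delta B,
\]
a contradiction.

\emph{The tail.} We claim that for large $B$
\begin{equation}\label{part3}
\sum_{l>t_j}k(c_l)\ge\frac{(\beta-\eps)B}{\Gamma^*}.
\end{equation}
Let $V_x$ attain the minimum that defines $\Gamma(Q_x,Q_\star)$. Then $D(V_x\|Q_\star)$ and $D(V_x\|Q_x)$ are both at most $\Gamma^*k(x)$. Suppose that \eqref{part3} fails, and take $s=t_j$ and $t=\infty$. Then \eqref{weak} holds, and $H'\le(\beta-\eps)B+o(B)$ by \eqref{tower}. So \eqref{key} gives $\Delta\ge2^{\eps B-o(B)}$, again a contradiction.

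The sums in \eqref{part1}, \eqref{part2}, and \eqref{part3} run over disjoint parts of the same codeword. Add them and let $\eta$ and $\eps$ tend to zero. The continuity of $\kappa$ gives the lower bound in \eqref{Edelta}. Using $\kappa\ge(1+\beta)/D^*$ instead gives
\[
\bm E(\delta)\ge\frac{1+j\beta}{D^*}+\frac\beta{\Gamma^*}
\]
for every $\delta$, which is the converse for \eqref{formula}. If the order is infinite, this bound holds for all $j$, so the capacity is zero when $D^*<\infty$.

Finally, suppose that $\star\notin\cX$ and that $\rho_B\to0$ along a subsequence. Then $K=O(B)$ forces $n=O(B)$. The derivation of \eqref{key} is unchanged. Apply it with $s=\max\{n,w\}$ and $t=\infty$. Then $H'=o(B)$, and $\Delta$ is exponential in $B$. So no finite cost per bit is achievable.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{detect}]
Write $d=D(P_0\|P_1)$ and $\alpha^*=\alpha^*(\rho)$. We first show that
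\begin{equation}\label{dual}
\begin{split}
\alpha^*=\min_{0\le\theta\le1,\,V}\max\big\{&(1-\theta)D(V\|P_0),\\
&\rho\theta d+(1-\theta)D(V\|P_1)\big\}.
\end{split}
\end{equation}
Write the maximum as the largest convex combination of the two terms, with weight $\lambda$ on the second. Both terms are convex in $(\theta,(1-\theta)V)$, so the minimax theorem lets us minimize first. The minimum over $V$ is $\lambda\rho\theta d+(1-\theta)\Gamma_\lambda$. The minimum of this over $\theta$ is $\min\{\lambda\rho d,\Gamma_\lambda\}$, which proves \eqref{dual}. Taking $\theta=0$ and $V=P_1$ shows that $\alpha^*\le D(P_1\|P_0)$.

\emph{Converse.} The problem is a special case of our model, with $Q_\star=P_0$, a single codeword of $n$ equal symbols, $\sigma=\nu$, $B=n$, and $\beta=\alpha$. Let $\alpha>\alpha^*$, and suppose that the mean delay is $2^{o(n)}$ along a subsequence. Then \eqref{hyp} holds.

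Let $(\theta,V)$ attain the minimum in \eqref{dual}. Apply Lemma~\ref{hide} with this $V$, with $s=\lceil\theta n\rceil$, $t=\infty$, $w=0$, and with $\cG$ the set of all $\nu\le(1/2-\eta)A$. Condition \eqref{weak} holds because $\alpha^*<\alpha$. Moreover,
\[
\frac Hn\le\frac{\rho\theta d}{1-2\eta}+(1-\theta)D(V\|P_1)+o(1),
\]
which stays below $\alpha$ by a constant when $\eta$ is small. So the mean delay is exponential, a contradiction.

Now let $\alpha$ be arbitrary, and suppose that the mean delay is at most $\delta n$. The derivation of \eqref{Fbound} applies with $|\mathcal M|=1$ and $F(\mu)\le(n_1/n)D(P_1\|P_0)$. Letting $\eta\to0$ gives $\delta\ge\alpha/D(P_1\|P_0)$.

\emph{Achievability.} Let $\alpha<\alpha'<\alpha''<\alpha^*$, $0<\rho'<\rho$, and $0<\gamma<\|P_1-P_0\|_1$. The detector samples at the times $\lceil i/\rho'\rceil$, $i\ge1$, and groups these samples into consecutive batches of size $h=\lceil\sqrt n\,\rceil$. A batch is \emph{quiet} if its type is within $L_1$ distance $\gamma$ of $P_0$. After each batch that is not quiet, the detector also samples the next $n$ outputs. It stops as soon as, for some $l\le n$, it has sampled all of the last $l$ outputs and their type satisfies $lD(\hat P\|P_0)\ge\alpha'n$. In any case it stops by time $A+n-1$.

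By Fact~\ref{types}, $\pr(\tau<\nu)\le A\poly(n)2^{-\alpha'n}\to0$. Under $P_0$ a batch is quiet except with probability $2^{-\Omega(\sqrt n)}$. So before $\nu$ the extra samples have expected density $o(1)$. The delay bound proved next shows that $\tau<\nu+n$ with probability tending to one. Hence the detector is admissible.

We bound the probability that $\tau\ge\nu+n$. Under $P_1$ and for large $n$, a batch is quiet with probability at most $2^{-h(d-\gamma')}$, where $\gamma'\to0$ as $\gamma\to0$. Among the batches that lie within the change, consider the first that is not quiet. Let $(1-\theta)n$ be the number of outputs of the change that follow it. Put $\theta=1$ if all these batches are quiet.

The quiet batches that precede this point contain at least $\rho'\theta n-O(h)$ samples. The last $(1-\theta)n$ outputs are all sampled, and they are independent of those batches. If the detector does not stop, their type $V$ satisfies $(1-\theta)D(V\|P_0)<\alpha'<\alpha^*$. By \eqref{dual}, this forces
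\[
\rho\theta d+(1-\theta)D(V\|P_1)\ge\alpha^*.
\]
There are $\poly(n)$ possible pairs $(\theta,V)$. By Fact~\ref{types},
\[
\pr(\tau\ge\nu+n)\le2^{-n(\alpha^*-(\rho-\rho')d-\gamma'-o(1))}.
\]
Choose $\rho'$ close to $\rho$ and $\gamma$ small, so that the exponent exceeds $\alpha$. This event then contributes $o(1)$ to the mean delay.

With probability tending to one, the first batch within the change is not quiet, and it ends by time $\nu+O(\sqrt n)$. The next $\lceil\alpha''n/D(P_1\|P_0)\rceil$ outputs lie within the change, because $\alpha''<D(P_1\|P_0)$. By the law of large numbers they stop the detector with probability tending to one. All remaining outcomes with $\tau<\nu+n$ contribute $o(n)$. Therefore
\[
\ex(\tau-\nu)^+\le\frac{\alpha''n}{D(P_1\|P_0)}+o(n),
\]
and letting $\alpha''$ decrease slowly to $\alpha$ completes the proof.
\end{IEEEproof}

\end{document}
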